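\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sp}{\mathrm{S}^{n-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of Palamodov's uniform reconstruction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract: }Palamodov's inversion theorem for Minkowski-Funk transforms is proved by a change of scale and a Parseval identity. One argument covers even and odd dimensions. It needs no Fourier integral operators and no a priori $L_2$ estimate.

\section{Introduction}

Palamodov \cite[Theorem 3.1]{P} showed that a regular Minkowski-Funk transform is inverted by a formula of Radon-John type whenever a certain singular integral over the sphere vanishes. His proof starts from the $L_2$ continuity of the reconstruction operator, a fact which comes from the theory of Fourier integral operators, see \cite{P1},\cite{P2}. The operator is then recognized as multiplication by a function, and this function is found by evaluating singular integrals, separately for even and odd dimensions.

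We prove the same theorem in the opposite order. For a smooth function the formula follows from a change of scale, and no continuity is needed. The formula for smooth functions amounts to a Parseval identity, which gives the $L_2$ statement, including convergence in mean. The tools are integration by parts, dominated convergence, the Cauchy-Schwarz inequality, and Fourier inversion for a single radial test function. Section 2 fixes the notation, and Section 3 contains the theorem, comments on earlier work and the proof.

\section{Geometry and integrals}

Let $(X,\mathrm{g})$ be a Riemannian manifold of dimension $n>1$ with volume element $\dd V$, and let $\Sigma=\mathbb{R}\times\Sp$. A \textit{resolved} generating function is a function $\Phi(x;\lambda,\omega)=\theta(x,\omega)-\lambda$, where $\theta$ is real and smooth on $X\times\Sp$. We impose two conditions:

(\textbf{i}$'$) $\dd_x\theta$ vanishes nowhere;

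(\textbf{ii}) if $x\neq y$, then $\theta(x,\cdot)-\theta(y,\cdot)$ has no critical zero on $\Sp$.

\noindent The second one is the absence of conjugate points. Every generating function that is resolved and \textit{regular} in the sense of \cite{P} satisfies both. Regularity also asks that $(t,\omega)\mapsto t\,\dd_x\theta(x,\omega)$ be a local diffeomorphism for $t\neq0$; we shall not use this.

The Minkowski-Funk transform of an integrable function $f$ with compact support is
\[
M_\Phi f(\lambda,\omega)=\int_{\theta(\cdot,\omega)=\lambda}\frac{f\,\dd_{\mathrm{g}}S}{|\nabla_{\mathrm{g}}\theta|}.
\]
By the coarea formula it is integrable in $\lambda$, and for every continuous function $k$
\begin{equation}
\int_{\mathbb{R}}k(\lambda)M_\Phi f(\lambda,\omega)\,\dd\lambda=\int_X k(\theta(y,\omega))f(y)\,\dd V(y). \label{coarea}
\end{equation}
In particular, its Fourier transform in $\lambda$ is
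\[
Ff(t,\omega)=\int_X e^{-it\theta(y,\omega)}f(y)\,\dd V(y).
\]
We regard $Ff$ as a function on $\mathbb{R}\times\Sp$ with the measure $\dd\mu=|t|^{n-1}\dd t\,\dd\omega$, where $\dd\omega$ is the Euclidean measure on the sphere.

The only estimate we need is the familiar one for a phase without stationary points.

\begin{proposition}\label{NS}
Let $Y$ be a Riemannian manifold and $Q$ a compact metric space. Let $\psi$ and $a$ be functions on $Y\times Q$, continuous together with all their derivatives along $Y$, with $\psi$ real. Suppose that $a$ vanishes outside a compact set on which $\dd_Y\psi\neq0$. Then, uniformly on $Q$,
\[
\Big|\int_Y e^{it\psi}a\,\dd V\Big|\leq C(1+|t|)^{-n-1},\qquad t\in\mathbb{R}.
\]
\end{proposition}

\textbf{Proof.} The integral is bounded. For $t\neq0$, integration by parts replaces $a$ by $it^{-1}\operatorname{div}(a\nabla\psi/|\nabla\psi|^2)$, and this divergence satisfies the same assumptions as $a$. Repeat $n+1$ times. $\blacktriangleright$

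\section{Main theorem}

As in \cite{P}, singular integrals are limits as $\varepsilon\searrow0$ of integrals with a shifted denominator. Thus for $x\neq y$
\[
\Theta_n(x,y)=\lim_{\varepsilon\searrow0}\int_{\Sp}\frac{\dd\omega}{(\theta(x,\omega)-\theta(y,\omega)-i\varepsilon)^n}.
\]
The principal value $(P)\,s^{-j}$ is the limit of $\re(s-i\varepsilon)^{-j}$, and $\delta(s)$ is the limit of $\delta_\varepsilon(s)=\pi^{-1}\im(s-i\varepsilon)^{-1}$. Derivatives of $M_\Phi f$ are taken in the sense of distributions, and their value at $\lambda=\theta$ means the pairing with $\delta(\theta-\lambda)$. For smooth $f$ with compact support, $M_\Phi f$ is a test function and these conventions give the usual principal values and derivatives. Put
\[
D_n(x)=\frac{1}{|\Sp|}\int_{\Sp}\frac{\dd\omega}{|\nabla_{\mathrm{g}}\theta(x,\omega)|^n}.
\]

\begin{theorem}[Palamodov]\label{main}
Let $\Phi=\theta-\lambda$ satisfy (\textbf{i}$\,'$) and (\textbf{ii}), and let $f\in L_2(X)$ have compact support. For even $n$, assume that $\re\Theta_n=0$ off the diagonal. Then
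\begin{align}
f(x)&=\frac{(n-1)!}{(2\pi i)^nD_n(x)}\,(P)\int_\Sigma\frac{M_\Phi f(\lambda,\omega)\,\dd\lambda\,\dd\omega}{(\theta(x,\omega)-\lambda)^n}\label{even}\\
&=-\frac{1}{(2\pi i)^nD_n(x)}\int_{\Sp}(P)\int_{\mathbb{R}}\frac{\partial_\lambda^{n-1}M_\Phi f(\lambda,\omega)}{\theta(x,\omega)-\lambda}\,\dd\lambda\,\dd\omega.\nonumber
\end{align}
For odd $n$, assume that $\im\Theta_n=0$ off the diagonal. Then
\begin{align}
f(x)&=\frac{1}{2(2\pi i)^{n-1}D_n(x)}\int_\Sigma\delta^{(n-1)}(\theta(x,\omega)-\lambda)M_\Phi f(\lambda,\omega)\,\dd\lambda\,\dd\omega\label{odd}\\
&=\frac{1}{2(2\pi i)^{n-1}D_n(x)}\int_{\Sp}\partial_\lambda^{n-1}M_\Phi f(\lambda,\omega)\Big|_{\lambda=\theta(x,\omega)}\dd\omega.\nonumber
\end{align}
The right-hand sides converge in $L_2(X,D_n\dd V)$, hence in mean on every compact set. If $f$ is smooth, they also converge to $f$ at every point.
\end{theorem}

\textbf{Remark 1.} In the November 2011 text of \cite{P} the first line of (\ref{even}) carries an extra minus sign. This is a misprint: it disagrees with the second line and with Radon's formula. The sign above is the one in \cite{P2} and \cite{P4}.

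\textbf{Remark 2.} The proof gives slightly more than \cite{P} states. The local diffeomorphism condition is dropped, the convergence is global, and we obtain the exact identity (\ref{parseval}) below.

\textbf{Remark 3.} Two ideas are taken from \cite{P} and its planar predecessor \cite{P2}: the condition on $\Theta_n$ makes the operator local, and a local operator can be tested with a shrinking cut-off. What differs here is that the cut-off is applied to $f$ itself, in the Fourier representation, and that $L_2$ continuity is a consequence instead of an input. The Fourier representation goes back to Beylkin \cite{B}, who treated the operator by pseudodifferential calculus; see \cite{Ng} for spherical means. Parseval identities are classical for the Radon transform \cite[Ch.~I]{GGV}, and related isometries are known for spheres centered on a sphere \cite{FPR}. Our passage from smooth functions to $L_2$ follows the usual proof of Plancherel's theorem. A version of the theorem for non-resolved $\Phi$ and sufficiently smooth $f$ is stated in \cite{P4}, with a reference to the book \cite{P3}. The comparisons made here are with the arXiv texts; the proof in the book was not consulted.

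\medskip
\textbf{Proof of Theorem.} For $\varepsilon>0$ let
\begin{equation}
k_\varepsilon(s)=\int_{\mathbb{R}}|t|^{n-1}e^{its-\varepsilon|t|}\,\dd t=2(n-1)!\,\re\frac{i^{-n}}{(s-i\varepsilon)^n}. \label{k}
\end{equation}
By (\ref{coarea}) and Fubini's theorem, the continuous function
\[
A_\varepsilon f(x)=\int_\Sigma k_\varepsilon(\theta(x,\omega)-\lambda)M_\Phi f(\lambda,\omega)\,\dd\lambda\,\dd\omega
\]
has two further expressions:
\begin{align}
A_\varepsilon f(x)&=\int_X\Big(\int_{\Sp}k_\varepsilon(\theta(x,\omega)-\theta(y,\omega))\,\dd\omega\Big)f(y)\,\dd V(y)\label{kernel}\\
&=\int e^{it\theta(x,\omega)-\varepsilon|t|}Ff(t,\omega)\,\dd\mu.\label{fourier}
\end{align}
Put $w=2(2\pi)^nD_n$, a positive continuous function. By (\ref{k}),
\[
k_\varepsilon(s)=\begin{cases}
2i^{-n}(n-1)!\,\re(s-i\varepsilon)^{-n}=-2i^{-n}\partial_s^{n-1}\re(s-i\varepsilon)^{-1},& n\text{ even},\\[2pt]
2\pi i^{1-n}\delta_\varepsilon^{(n-1)}(s),& n\text{ odd}.
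\end{cases}
\]
Derivatives can be moved from one factor of a convolution to the other. Hence each right-hand side in (\ref{even}) and (\ref{odd}), before passage to the limit, equals $A_\varepsilon f/w$. In both parities the hypothesis reads $\re(i^{-n}\Theta_n)=0$, and we must show that $A_\varepsilon f/w\to f$.

If $f\in C_0^\infty(X)$, then $Ff\in L_1(\mu)$ by (\textbf{i}$'$) and Proposition \ref{NS}. So (\ref{fourier}) converges at every point to
\[
Af(x)=\int e^{it\theta(x,\omega)}Ff(t,\omega)\,\dd\mu.
\]
The assertion for smooth functions is therefore the following lemma, which we prove last.

\begin{lemma}\label{smooth}
$Af=wf$ for every $f\in C_0^\infty(X)$.
\end{lemma}

Multiply this equation by $\bar h$, where $h\in C_0^\infty(X)$, and integrate over $X$. We get
\begin{equation}
\int Ff\,\overline{Fh}\,\dd\mu=\int_X f\bar h\,w\,\dd V. \label{parseval}
\end{equation}
This identity extends to all $f,h\in L_2(X)$ with compact support. Indeed, let smooth functions $f_j$, supported in a fixed compact set, tend to $f$ in $L_2$. Then $Ff_j\to Ff$ pointwise, and $Ff_j$ is a Cauchy sequence in $L_2(\mu)$ by (\ref{parseval}). Thus $Ff_j\to Ff$ in $L_2(\mu)$, and the same applies to $h$.

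Now let $f\in L_2(X)$ have compact support and let $K\subset X$ be compact. Take $h=f-A_\varepsilon f/w$ on $K$ and $h=0$ elsewhere. Write $\|\cdot\|_w$ and $\|\cdot\|_\mu$ for the norms in $L_2(X,w\,\dd V)$ and $L_2(\mu)$. By (\ref{fourier}) and (\ref{parseval}),
\begin{align*}
\|h\|_w^2=\int_X(wf-A_\varepsilon f)\bar h\,\dd V&=\int(1-e^{-\varepsilon|t|})Ff\,\overline{Fh}\,\dd\mu\\
&\leq\|(1-e^{-\varepsilon|t|})Ff\|_\mu\,\|h\|_w.
\end{align*}
Since $K$ is arbitrary,
\[
\|f-A_\varepsilon f/w\|_w\leq\|(1-e^{-\varepsilon|t|})Ff\|_\mu.
\]
The right-hand side tends to zero by dominated convergence, because $Ff\in L_2(\mu)$. $\blacktriangleright$

\medskip
\textbf{Proof of Lemma.} Fix $x\in X$.

\textit{Locality.} We claim that $Af(x)=0$ if $x\notin\supp f$. Let $\psi=\theta(x,\omega)-\theta(y,\omega)$ for $y\in\supp f$. By (\textbf{ii}) and compactness there is $c>0$ such that $\dd_\omega\psi\neq0$ wherever $|\psi|\leq c$. Choose $\eta\in C_0^\infty(-c,c)$ equal to $1$ near $0$. The inner integral in (\ref{kernel}) is
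\[
\int_{\mathbb{R}}|t|^{n-1}e^{-\varepsilon|t|}\int_{\Sp}e^{it\psi}\eta(\psi)\,\dd\omega\,\dd t+\int_{\Sp}(1-\eta(\psi))k_\varepsilon(\psi)\,\dd\omega.
\]
Both terms are bounded uniformly in $\varepsilon$ and $y\in\supp f$, the first by Proposition \ref{NS} and the second because $|k_\varepsilon(s)|\leq2(n-1)!\,|s|^{-n}$. By (\ref{k}), their sum tends to $2(n-1)!\re(i^{-n}\Theta_n(x,y))=0$ for each $y$. Dominated convergence in (\ref{kernel}) proves the claim.

\textit{Change of scale.} Now let $f\in C_0^\infty(X)$ be arbitrary. Choose coordinates $z$, ranging over a ball $B\subset\mathbb{R}^n$ centered at $0$, such that $x$ is the origin and $\mathrm{g}$ is Euclidean at the origin. Then $\dd V=v(z)\dd z$ with $v(0)=1$. Take a radial function $\chi\in C_0^\infty(B)$ equal to $1$ near $0$. By locality, $Af(x)$ does not change when $f$ is replaced by $\chi(z/\rho)f(z)$, $0<\rho\leq1$. After this replacement substitute $\rho z$ for $z$ and $t/\rho$ for $t$. The factors $\rho^n$ from $\dd z$ and $\rho^{-n}$ from $\dd\mu$ cancel, so
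\begin{equation}
Af(x)=\int\Big(\int_B e^{-it\psi_\rho(z,\omega)}\chi(z)f(\rho z)v(\rho z)\,\dd z\Big)\dd\mu, \label{scale}
\end{equation}
where
\[
\psi_\rho(z,\omega)=\frac{\theta(\rho z,\omega)-\theta(0,\omega)}{\rho}=\int_0^1\langle z,\nabla\theta(\tau\rho z,\omega)\rangle\,\dd\tau
\]
and $\nabla$ is the gradient in the coordinates. The last expression is smooth for $0\leq\rho\leq1$, and its gradient in $z$ is $\nabla\theta(\rho z,\omega)\neq0$. By Proposition \ref{NS}, the inner integral in (\ref{scale}) is $O((1+|t|)^{-n-1})$ uniformly in $\rho$ and $\omega$. We may therefore let $\rho\to0$ under the integral sign:
\[
Af(x)=f(x)\int_{\Sp}\int_{\mathbb{R}}\hat\chi(t\nabla\theta(0,\omega))\,|t|^{n-1}\dd t\,\dd\omega,\qquad\hat\chi(\xi)=\int e^{-i\langle\xi,z\rangle}\chi(z)\,\dd z.
\]
The function $\hat\chi$ is radial and its integral over $\mathbb{R}^n$ is $(2\pi)^n\chi(0)=(2\pi)^n$. In polar coordinates this says that
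\[
\int_{\mathbb{R}}\hat\chi(t\xi)\,|t|^{n-1}\dd t=\frac{2(2\pi)^n}{|\Sp|\,|\xi|^n},\qquad\xi\neq0.
\]
Since $|\nabla\theta(0,\omega)|=|\nabla_{\mathrm{g}}\theta(x,\omega)|$, we conclude that $Af(x)=2(2\pi)^nD_n(x)f(x)$. $\blacktriangleright$

\begin{thebibliography}{99}

\bibitem{B} G. Beylkin, The inversion problem and applications of the generalized Radon transform, \textit{Comm. Pure Appl. Math.} \textbf{37} (1984), 579--599.

\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, Determining a function from its mean values over a family of spheres, \textit{SIAM J. Math. Anal.} \textbf{35} (2004), 1213--1240.

\bibitem{GGV} I. M. Gelfand, M. I. Graev and N. Ya. Vilenkin, \textit{Generalized Functions}, Vol. 5, Academic Press, 1966.

\bibitem{Ng} L. V. Nguyen, Inverting spherical Radon transform by a closed-form formula: a microlocal analytic point of view, arXiv:1307.2634 (2013).

\bibitem{P1} V. P. Palamodov, Remarks on the general Funk-Radon transform and thermoacoustic tomography, arXiv:math/0701204 (2007).

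\bibitem{P2} V. P. Palamodov, A new reconstruction method in integral geometry, arXiv:1109.2294 (2011).

\bibitem{P} V. P. Palamodov, A uniform reconstruction formula in integral geometry, arXiv:1111.6514 (2011).

\bibitem{P3} V. P. Palamodov, \textit{Reconstruction from Integral Data}, CRC Press, 2016.

\bibitem{P4} V. P. Palamodov, Exact inversion of Funk-Radon transforms with non-algebraic geometries, arXiv:1711.10392 (2017).

\end{thebibliography}

\end{document}
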